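# When Generalized Welfare Weights Rank Every Tax Policy Above Every Other

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sher (2024) proved that, when agents are ordered by a single skill, generalized welfare weights that are not structurally utilitarian produce a preference cycle among four tax policies. I study how far this inconsistency reaches, and when it arises if agents differ in many ways. In Sher's model with analytic primitives, such weights rank *every* regular tax policy strictly above *every* other. Between policies of equal revenue that are not local optima, the improving reform can hold revenue fixed throughout. For smooth weights and heterogeneity of any dimension, I find the exact condition for this collapse on every region of policies. I also show that Sher's characterization of consistency fails without single crossing. The correct condition is structural utilitarianism on average among agents with the same marginal rate of substitution, and it admits rankings that are not generalized utilitarian. (*JEL* D60, D63, D71, H21)

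## 1. Introduction

Saez and Stantcheva (2016) judge a small tax reform by summing individual gains and losses with *generalized social marginal welfare weights*. The weights may express desert, entitlement or concern for poverty, and they need not come from a social objective. Sher (2024) observed that such judgments, applied along a path of reforms, also compare distant policies. He calls weights *structurally utilitarian* if they are proportional to the marginal utility of consumption along each indifference curve. His main theorem assumes that agents differ in one skill and satisfy single crossing. It says that any other weights generate a cycle $T_0\prec^g T_1\sim^g T_2\prec^g T_3\sim^g T_0$ among some policies of equal revenue.

Two questions remain. The cycle is constructed near one specially chosen policy, so the weights might still be informative about large reforms or about optima. And Saez and Stantcheva allow agents to differ in many respects, so it matters whether the theorem survives without single crossing. The first contribution of this paper answers the first question.

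**Collapse Theorem.** *In Sher's model, let utilities and weights be real analytic in consumption and positive income. If the weights are not structurally utilitarian, then $T\prec^g T'$ and $T\sim^g T'$ for all regular tax policies $T$ and $T'$. If the two policies raise the same revenue and neither satisfies the local optimal tax criterion, both comparisons can be made along paths of constant revenue.*

In particular, the weights prefer $T'$ even when every agent prefers $T$. This is Theorem 3, whose actual hypothesis is weaker than analyticity. It rests on Theorem 2, which needs neither analyticity nor single crossing. Unless the weights are consistent on a whole neighborhood of some policy, the ranking collapses on every connected open set of policies with a given revenue. Section 4.3 shows that neither this proviso nor the exception for local optima can be dropped.

The second contribution is the exact condition for consistency with heterogeneity of any dimension, on the policies where agents' problems are single-peaked (Theorem 1). Under single crossing it reduces to Sher's condition, so it contains his main theorem. In general it is strictly weaker. Section 3.2 gives weights based on income rank that are consistent and agree with no generalized utilitarian objective. Section 5 allows taxes to depend on observable characteristics, and Section 6 discusses earlier work.

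## 2. Model

### 2.1 Agents and tax policies

The agents form a compact metric space $I$ with a probability measure $di$ of full support. A **bundle** consists of consumption $c\in\mathbb R$ and income $z\in Z=[0,\bar z]$. The cap $\bar z$ is arbitrary, and Appendix A.6 removes it. Agent $i$ has utility $U_i(c,z)$, with $\partial_cU_i>0$, and welfare weight $g_i(c,z)>0$. Both are smooth in $(c,z)$, and they and all their derivatives are continuous in $(i,c,z)$.

Let $m_i=-\partial_zU_i/\partial_cU_i$ be the marginal rate of substitution. I make two assumptions.

- **(A1)** Indifference curves have positive curvature: $k_i:=\partial_zm_i+m_i\partial_cm_i>0$.
- **(A2)** At each bundle with $0<z<\bar z$, the distribution of $m_i(c,z)$ has no atoms.

In a **single-crossing economy**, $I=[0,1]$ has the uniform distribution and the primitives are smooth in $(i,c,z)$ for all $z\ge0$. Moreover $\partial_im_i<0$, and every indifference curve is a graph over $[0,\infty)$. This covers Sher's quasilinear model, in which preferences are represented by $c-v_i(z)$ and $m_i=v_i'(z)$. It also covers his model with income effects when strict concavity is understood to include (A1).

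Tax policies $T$ and reforms $\mu$ are smooth functions on $Z$, with the $C^2$ norm. Write $C(z)=z-T(z)$. A policy is **regular** if each agent has a unique optimal income $z_i=z_i(T)$, this income is interior, and the second order condition is strict. With $c_i=C(z_i)$, we then have
$$C'(z_i)=m_i(c_i,z_i),\qquad s_i:=k_i(c_i,z_i)+T''(z_i)>0.\tag{1}$$
Functions written without arguments are evaluated at the agent's chosen bundle. By (1) and (A2), the income distribution has no atoms. Its lowest and highest points are denoted $z^-<z^+$. Differentiating (1) gives the response of income to a reform:
$$\dot z_i(\mu)=\frac{\partial_cm_i\,\mu(z_i)-\mu'(z_i)}{s_i}.\tag{2}$$

Let $\mathcal T$ be the set of regular policies. By compactness, for each $T\in\mathcal T$ there are $\delta>0$ and a ball around $T$ with the following property. Every $S$ in the ball is regular, and $z_i(S)$ is the only solution of $i$'s first order condition within $\delta$ of $z_i(T)$. Hence $\mathcal T$ is open, incomes are continuous in $(i,T)$, and incomes vary smoothly in smooth families of policies. We also obtain:

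**Locality.** If two policies in this ball agree on an open interval, then the same agents earn incomes in that interval under both, and they choose the same bundles.

### 2.2 Welfare weights and local optimality

Revenue is $R(T)=\int T(z_i)\,di$. Let $\mathcal T_r=\{T\in\mathcal T:R(T)=r\}$. The marginal social gain and the marginal revenue from a reform are
$$\omega_T(\mu)=-\int g_i\,\mu(z_i)\,di,\qquad \rho_T(\mu)=\int\big[\mu(z_i)+T'(z_i)\dot z_i(\mu)\big]\,di .$$
Call $T$ **stationary** if $\rho_T(\mu)=0$ implies $\omega_T(\mu)=0$. This is Saez and Stantcheva's local optimal tax criterion.

**Lemma 1.** *For every regular $T$, $\rho_T\neq0$.*

Proofs omitted from the text are in the Appendix. By Lemma 1, $T$ is nonstationary exactly when $\omega_T$ and $\rho_T$ are linearly independent, which is an open condition.

The lemma also lets us restore revenue after a small change. Take $T\in\mathcal T_r$ and $\nu$ with $\rho_T(\nu)\ne0$. For $S$ near $T$, there is a unique small number $\ell$ such that
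$$\pi(S):=S+\ell\nu\in\mathcal T_r .$$
By the implicit function theorem, $\pi$ is continuous and preserves smooth families. It fixes the members of $\mathcal T_r$. A **region** is a nonempty, connected, relatively open subset of some $\mathcal T_r$. Applying $\pi$ to short segments shows that every regular policy lies in arbitrarily small regions.

### 2.3 Global comparisons

A **path** is a family $(T^\theta)_{\theta\in[0,1]}$ of regular policies that is smooth in $(z,\theta)$. A dot denotes $\partial_\theta$. The path is **improving** if $\omega_{T^\theta}(\dot T^\theta)>0$ for all $\theta$, and **indifferent** if this gain is always zero. Following Sher, write $T\prec^gT'$ if an improving path runs from $T$ to $T'$, and $T\sim^gT'$ if an indifferent path does.

Indifferent paths can be reversed. They can also be concatenated, after reparameterizing them so that all $\theta$-derivatives vanish at the junction.

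## 3. Structural utilitarianism on average

### 3.1 The condition for consistency

Define the **defect** of $i$'s weight by
$$\gamma_i=\partial_zg_i+\partial_c(m_ig_i)=\partial_cU_i\cdot(\partial_z+m_i\partial_c)\Big(\frac{g_i}{\partial_cU_i}\Big).$$
The operator $\partial_z+m_i\partial_c$ differentiates along an indifference curve. Structural utilitarianism is therefore the condition that $\gamma_i\equiv0$ for all $i$.

**Definition 1.** Weights are **structurally utilitarian on average** if, for every bundle and every continuous function $\phi$,
$$\int\gamma_i(c,z)\,\phi\big(m_i(c,z)\big)\,di=0.\tag{3}$$

Equivalently, $E[\gamma_i\mid m_i]=0$ at every bundle. Under single crossing, $m_i$ identifies $i$, so this is structural utilitarianism itself.

Call a regular policy **single-peaked** if each agent's first order condition has only one solution in $[z^-,z^+]$. Convex regular policies are single-peaked, because $C'(z)-m_i(C(z),z)$ then has a negative derivative at each of its zeros.

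**Theorem 1.**

1. *Suppose weights are structurally utilitarian on average, and define*
$$W(T)=\int\Big[\int_0^{C(0)}g_i(c,0)\,dc+\int_0^{z_i}g_i(C(z),z)\big(C'(z)-m_i(C(z),z)\big)\,dz\Big]di.$$
*Then $\frac{d}{d\theta}W(T^\theta)=\omega_{T^\theta}(\dot T^\theta)$ along every path of single-peaked policies. Such paths therefore generate no cycle containing a strict preference.*
2. *If weights are not structurally utilitarian on average, then some $\mathcal T_r$ has a nonempty relatively open subset in which all $T,T'$ satisfy both $T\prec^gT'$ and $T\sim^gT'$. The paths can be taken to have constant revenue and to consist of strictly convex policies.*
3. *If $I$ and all nonempty sets $\{i:m_i(c,z)=p\}$ are connected, then every regular policy is single-peaked.*

The explanation is that agents who choose the same bundle have the same marginal rate of substitution and bear the same tax change. Only their total weight matters, so their defects can cancel.

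### 3.2 An example: weights based on rank

Suppose preferences are quasilinear. Let $g_i(z)$ be a fixed, strictly monotone function of the share of agents $j$ with $v_j'(z)>v_i'(z)$, and suppose $g$ meets our smoothness assumptions. At a single-peaked policy, this share evaluated at $z_i$ is $i$'s income rank.

By (A2), the distribution of $g_i(z)$ does not depend on $z$. Differentiating $\int\Psi(g_i(z))\,di$ for arbitrary smooth $\Psi$ gives $E[\partial_zg_i\mid g_i]=0$. Since $\gamma_i=\partial_zg_i$ and $m_i$ is almost surely a function of $g_i$, condition (3) holds.

For a concrete case, let $i=(a,b)$ be uniform on the disc with center $(1/4,1)$ and radius $1/8$, and let $\bar z>1$. Put
$$v_i(z)=az+\tfrac12bz^2,\qquad q_i(z)=\frac{(a-\frac14)+(b-1)z}{\sqrt{1+z^2}},\qquad g_i=1+q_i(z).$$
Then $m_i=\frac14+z+\sqrt{1+z^2}\,q_i(z)$, and rotational symmetry makes the distribution of $q_i(z)$ independent of $z$. So the weight is a fixed decreasing function of income rank.

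**Proposition 1.** *These weights are not structurally utilitarian, but they generate no cycle containing a strict preference among regular policies. Moreover, no structurally utilitarian weights select the same desirable revenue-neutral reforms at every regular policy.*

Generalized utilitarian objectives $\int F_i(U_i)\,di$ have structurally utilitarian weights. With two dimensions of heterogeneity, consistent weights can thus express a ranking that no such objective expresses.

## 4. The main theorem

### 4.1 Statement

For $T\in\mathcal T$, define an atomless signed measure $\kappa_T$ on incomes by
$$\int\psi\,d\kappa_T=\int\psi(z_i)\frac{\gamma_i}{s_i}\,di .$$
The set $\mathcal N=\{T\in\mathcal T:\kappa_T\neq0\}$ is open. Say that weights are **locally consistent at $T$** if some neighborhood of $T$ in $\mathcal T$ contains no improving path that ends where it began.

**Theorem 2.** *For any region $\mathcal U$, the following are equivalent.*

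*(a) Weights are not locally consistent at any policy in $\mathcal U$.*

*(b) $\mathcal U$ lies in the closure of $\mathcal N$.*

*(c) For every region $\mathcal V\subseteq\mathcal U$ and all nonstationary $T,T'\in\mathcal V$, there are an improving path and an indifferent path from $T$ to $T'$ within $\mathcal V$.*

*Under these conditions, the indifferent path also exists if one or both endpoints are instead stationary members of $\mathcal N$.*

Nonstationary policies are dense in $\mathcal T_r$, as shown below. Stationary endpoints must be excluded for improving paths, since every revenue-neutral reform of a stationary policy has zero gain.

In Sher's model the conclusion is global. In the next theorem, policies are defined on $[0,\infty)$, and the paths are well-behaved families in his sense.

**Theorem 3.** *In a single-crossing economy, suppose there is an agent $j$ whose defect $\gamma_j$ vanishes on no nonempty open set of bundles. Let $T$ and $T'$ be any regular policies.*

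1. *Both $T\prec^gT'$ and $T\sim^gT'$ hold.*
2. *If $R(T)=R(T')$ and neither policy is stationary, both paths can be taken to have constant revenue.*
3. *For the indifferent path in part 2, an endpoint may be stationary if $\gamma_i(c_i,z_i)\ne0$ there for some agent $i$.*

If each $U_i$ and $g_i$ is analytic for $z>0$, so is each $\gamma_i$. The hypothesis then says exactly that weights are not structurally utilitarian. This gives the Collapse Theorem.

### 4.2 Proof of Theorem 2

#### 4.2.1 Reforms whose order matters

Put $\Omega_T(\mu,\eta)=\int(\mu'\eta-\eta'\mu)\,d\kappa_T$.

**Lemma 2.** *(a) In any smooth two-parameter family of regular policies,*
$$\partial_\theta\big[\omega(\partial_\epsilon T)\big]-\partial_\epsilon\big[\omega(\partial_\theta T)\big]=\Omega_T(\partial_\theta T,\partial_\epsilon T).$$
*That is, $d\omega=\Omega$.*

*(b) If $T\in\mathcal N$, there are $\mu,\eta\in\ker\omega_T\cap\ker\rho_T$ with $\Omega_T(\mu,\eta)\neq0$.*

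*Proof.* (a) The form $\omega$ is the integral over $i$ of the forms $\alpha_i=g_i(dc-m_i\,dz)$, pulled back by $i$'s chosen bundle. Indeed, by (1), $dc-m_i\,dz$ takes the value $-\mu(z_i)$ on a reform $\mu$. We have
$$d\alpha_i=\gamma_i\,dz\wedge dc=\gamma_i\,dz\wedge(dc-m_i\,dz).$$
By (2), its value on $(\mu,\eta)$ is $\gamma_i\,(\mu'\eta-\eta'\mu)(z_i)/s_i$. Integrate over $i$.

(b) Since $\kappa_T$ is atomless, it is nonzero on each of three disjoint open intervals. In each interval, choose a smooth compactly supported $\psi$ with $\int\psi\,d\kappa_T\ne0$, and a cutoff $\chi$ supported in the interval and equal to one on the support of $\psi$. Then $\mu=\chi\int_0^z\psi$ and $\eta=\chi$ satisfy $\mu'\eta-\eta'\mu=\psi$.

The three pairs span a six-dimensional space on which $\Omega_T$ is nondegenerate. In this space, $\ker\omega_T\cap\ker\rho_T$ has dimension at least four. A nondegenerate form in dimension six cannot vanish on a subspace of dimension greater than three. ∎

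#### 4.2.2 Reaching nearby policies

Fix a region $\mathcal V\subseteq\mathcal T_r$, and let $\mathcal V^*$ be the set of its nonstationary members. Write $S\approx S'$ if an indifferent path in $\mathcal V^*$ joins $S$ and $S'$. This is an equivalence relation. Call $T\in\mathcal V^*$ **free** if its class is a neighborhood of $T$ in $\mathcal T_r$.

A **compensating pair** at $T\in\mathcal V^*$ consists of reforms $\nu_1,\nu_2$ such that the vectors $(\omega_T(\nu_j),\rho_T(\nu_j))$ are linearly independent. For $S\in\mathcal V^*$ near $T$ and a small reform $\mu$, consider
$$S+\theta\mu+a_1(\theta)\nu_1+a_2(\theta)\nu_2,\qquad a(0)=0.\tag{4}$$
Require $\omega$ and $\rho$ to vanish on the velocity of (4). This is a smooth differential equation for $a\in\mathbb R^2$, and $|\dot a|\le K\|\mu\|$ as long as the policy stays in a fixed ball around $T$. So the solution exists on $[0,1]$ and is an indifferent path in $\mathcal V^*$. Denote its endpoint by $E(S,\mu)$.

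I use the following case of the theorem of Rashevskii (1938) and Chow (1939). If a smooth one-form $\omega$ on a connected three-dimensional manifold has $\omega\wedge d\omega\ne0$ everywhere, then any two points are joined by a piecewise smooth curve tangent to $\ker\omega$.

**Lemma 3.** *Let $T\in\mathcal V^*$, and fix a compensating pair.*

*(a) If $T\in\mathcal N$, then $T$ is free.*

*(b) For all sufficiently small $\mu$, if $E(T,\mu)$ is free, then $T$ is free.*

*Proof.* Let $L=\mathcal T_r\cap(T+\operatorname{span}\{\nu_1,\nu_2\})$. Each $S\in\mathcal T_r$ near $T$ is equivalent to $E(S,T-S)$, which lies in $L$ and tends to $T$ as $S\to T$. It is therefore enough to show that the class of $T$ contains all points of $L$ near $T$.

(a) Take $\mu,\eta$ from Lemma 2(b). Near $T$, the set $\mathcal T_r\cap(T+\operatorname{span}\{\mu,\eta,\nu_1,\nu_2\})$ is a three-dimensional manifold containing $L$. On it, the kernel of $\omega$ at $T$ is spanned by $\mu$ and $\eta$, and $d\omega(\mu,\eta)\ne0$. So $\omega\wedge d\omega\neq0$ near $T$. Apply the Chow–Rashevskii theorem to a small connected neighborhood.

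(b) Varying $S$ in $L$ amounts to changing the initial condition of the differential equation. So for $S\in L$ near $T$, the policy $E(S,\mu)$ is near the free policy $E(T,\mu)$. Hence $S\approx E(S,\mu)\approx E(T,\mu)\approx T$. ∎

The next lemma turns indifference into strict improvement. The one after it provides an exit from a stationary policy.

**Lemma 4.** *If $T$ is free and $T\approx T'$, then an improving path in $\mathcal V^*$ runs from $T$ to $T'$.*

**Lemma 5.** *If $T\in\mathcal V\cap\mathcal N$ is stationary, there is an indifferent path with $T^0=T$ and $T^\theta\in\mathcal V^*$ for all $\theta>0$.*

#### 4.2.3 The two ends of the income distribution

Stationary policies, or policies outside $\mathcal N$, might still form barriers between classes. To cross them I use the top and the bottom of the tax schedule separately. Let $\tau^\pm(T)=T'(z^\pm)$.

**Lemma 6.** *Let $T\in\mathcal T$.*

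*(a) If $\tau^+(T)\neq0$, then $\omega_T$ and $\rho_T$ are linearly independent on the reforms supported in any open interval containing $z^+$. The same holds for $\tau^-$ and $z^-$.*

*(b) There is $\mu\in\ker\omega_T\cap\ker\rho_T$ with the following property. On every path from $T$ whose initial velocity is a positive multiple of $\mu$, both $\tau^+$ and $\tau^-$ are nonzero for all small $\theta>0$.*

Applying (b) to $\pi(T+\theta\mu)$ shows that the policies with $\tau^+\tau^-\ne0$ are dense in $\mathcal T_r$. By (a), they are nonstationary.

#### 4.2.4 Completing the argument

**(b) implies (c).** There are three steps.

*Step 1: every $T\in\mathcal V^*$ with $\tau^+\tau^-\ne0$ is free.* Choose $\mu_n\to0$ with $T+\mu_n\in\mathcal N$, and fix $z'\in(z^-,z^+)$. Along a subsequence, the atomless measures $\kappa_{T+\mu_n}$ are all nonzero on the same side of $z'$. By Lemma 6(a), there is a compensating pair supported on the other side. Then $E(T,\mu_n)$ agrees with $T+\mu_n$ on the first side, so by locality it belongs to $\mathcal N$ for large $n$. It is free by Lemma 3(a), and so $T$ is free by Lemma 3(b).

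*Step 2: every $T\in\mathcal V^*$ is free.* Take a small $\mu$ as in Lemma 6(b), and any compensating pair. The path (4) from $T$ has initial velocity $\mu$, and at time $\theta$ it is at $E(T,\theta\mu)$. For small $\theta>0$, this policy is free by Step 1. Apply Lemma 3(b).

All classes are therefore open, and every connected subset of $\mathcal V^*$ lies in one class.

*Step 3: near a stationary $T\in\mathcal V$, all members of $\mathcal V^*$ lie in one class.* Choose $z^-<z'<z''<z^+$ with a positive mass of incomes in $(z',z'')$. Choose $\nu$ supported in this interval with $\omega_T(\nu)\neq0$. Stationarity gives $\rho_T(\nu)\ne0$, so we may define $\pi$ using $\nu$. Let $\chi$ be a smooth function equal to one below $z'$ and zero above $z''$.

Take $S,S'\in\mathcal V^*$ close to $T$. By density, we may move them slightly within their open classes so that $\tau^+(S)\ne0$ and $\tau^-(S')\ne0$. Put $S''=\chi S'+(1-\chi)S$. Apply $\pi$ to the segment from $S$ to $S''$ and to the segment from $S''$ to $S'$. This gives a continuous curve in $\mathcal V$ from $S$ to $S'$.

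On the first part, every policy agrees with $S$ above $z''$, so $\tau^+\neq0$ by locality. On the second part, every policy agrees with $S'$ below $z'$, so $\tau^-\ne0$. By Lemma 6(a), the curve lies in $\mathcal V^*$. Hence $S\approx S'$.

Steps 2 and 3 assign to each $T\in\mathcal V$ the class that contains all nearby members of the dense set $\mathcal V^*$. The assignment is locally constant, and $\mathcal V$ is connected. So $\mathcal V^*$ is a single class. Lemma 4 now gives (c), and Lemma 5 gives the final assertion of the theorem.

**(c) implies (a).** Any neighborhood of a policy in $\mathcal U$ contains a region $\mathcal V\subseteq\mathcal U$. Apply (c) with $T=T'$ a nonstationary member of $\mathcal V$.

**(a) implies (b).** Suppose $\kappa$ vanishes on a ball around $T$. On this ball define
$$V(S)=\int_0^1\omega_{T+t(S-T)}(S-T)\,dt .$$
For a path $S^\theta$ in the ball, apply Lemma 2(a) to $T+t(S^\theta-T)$ and integrate over $t$. The result is $\frac d{d\theta}V(S^\theta)=\omega_{S^\theta}(\dot S^\theta)$. So weights are locally consistent at $T$. ∎

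### 4.3 Applications, and the limits of the theorem

In this section preferences are quasilinear, with $v_i'>0$.

**Poverty alleviation.** Let $g_i=\tilde g(c)$, where $\tilde g'<0$ below a poverty line and $\tilde g'=0$ above it. Then $\gamma_i=\tilde g'(c)v_i'(z)$, so every policy that leaves someone poor belongs to $\mathcal N$. With heterogeneity of any dimension, the ranking collapses on each region of such policies. A local optimum in such a region is indifferent to every other policy in it.

**Libertarian weights.** Let $g_i=\tilde g(z-c)$ with $\tilde g'>0$. Then $\gamma_i=\tilde g'(z-c)(1-v_i'(z))$, so Theorem 3 applies under single crossing. In any economy, $\tau^+(T)\ne0$ implies $T\in\mathcal N$, so Theorem 2 applies to every region.

**The exception for stationary policies is needed.** With libertarian weights, consider a regular lump-sum tax $T\equiv r$. I claim that no constant-revenue path from $T$ with nonnegative gain changes anyone's bundle. Normalize $\tilde g(r)=1$. Along the path, let $t_i$ be $i$'s tax, let $\tau_i=1-v_i'(z_i)$, and let $D_i$ be the shortfall of $z_i-v_i(z_i)$ from its maximum. Put
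$$\Lambda=\int\Big[D_i+\int_r^{t_i}(\tilde g(t)-1)\,dt\Big]di .$$
On the path, $\Lambda$ is at least a positive constant times $\int[\tau_i^2+(t_i-r)^2]\,di$. Since $\int\dot t_i\,di=0$,
$$\dot\Lambda+\omega(\dot T)=\int(\tilde g(t_i)-1)\tau_i\dot z_i\,di\le K\Lambda .$$
As $\Lambda(0)=0$, Gronwall's inequality gives $\Lambda\equiv0$.

**Sher's hypothesis alone does not give Theorem 3.** Take smooth weights that equal one outside a compact set of bundles and are not structurally utilitarian. A policy that offers a bundle in this set guarantees every agent $c_i-v_i(z_i)\ge\underline u$, for a constant $\underline u$. Whenever mean utility is below $\underline u$, all weights therefore equal one, and $\omega$ is the derivative of mean utility. If $T$ is such a policy, mean utility rises throughout any improving path that ends at $T$. So $T\prec^gT$ fails.

## 5. Generalization to observable characteristics

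Let $i$ have an observable characteristic $x_i$, continuous in $i$, in the interior of a closed cube $X\subset\mathbb R^d$. Policies are now smooth functions on $Z\times X$, and primes and convexity refer to $z$. Replace (A2) by the requirement that $(x_i,m_i(c,z))$ have no atoms. Call a policy single-peaked if each first order condition has just one solution in $Z$.

**Theorem 4.** *Parts 1 and 2 of Theorem 1 hold with (3) replaced by*
$$E\big[\gamma_i(c,z)\mid x_i,\,m_i(c,z)\big]=0\quad\text{at every bundle},$$
*and with $C(\cdot,x_i)$ in place of $C$ in the formula for $W$.*

If $x_i$ identifies $i$, the condition is again structural utilitarianism. Sher's results for individualized taxes and for a single skill are thus two cases in which the conditioning variables reveal the agent.

## 6. Discussion

### 6.1 Related literature

Fleurbaey and Maniquet (2018) warned that weighting tax changes directly may conflict with transitivity, and Sher (2024) made this a theorem. The comparisons along paths and the notion of structural utilitarianism are his. My Lemma 2(a) is a general form of the calculation in his Lemma 2. He also uses a nonzero bottom marginal rate to hold revenue fixed. Lemma 6(a) is a version of the classical zero-rate results of Sadka (1976) and Seade (1977).

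The link between closed improving curves and nonintegrability is familiar from Ville's axiom in consumer theory (Hurwicz and Richter 1979). The link with reachability goes back to Carathéodory (1909). The collapse resembles the instability of majority rule found by McKelvey (1976) and Schofield (1978).

Averaging over agents who earn the same income is standard in optimal tax formulas (Saez and Stantcheva 2016; Jacquet and Lehmann 2021). Simula and Trannoy (2022) study rank-dependent objectives when ranks do not vary with the tax. In Section 3.2 they do vary, and the calculation there is akin to the formula for derivatives of quantiles in Hoderlein and Mammen (2007).

### 6.2 What the results add

When the failure of consistency is pervasive, as it is for libertarian weights, one cannot repair the ranking by setting aside a few cycles. Any nonstationary policy can be recommended over any other in its region, through reforms that are budget neutral and strictly desirable at every instant. On the other hand, multidimensional heterogeneity leaves room for consistent weights beyond generalized utilitarianism, and condition (3) identifies them.

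Some cases remain outside these results. I have not characterized global consistency on policies that are not single-peaked, although Theorem 1(3) gives conditions under which there are none. Theorem 2, like Sher's main theorem, concerns a common tax schedule. Bunching and weights that depend arbitrarily on the whole allocation are not covered.

## Appendix: Remaining proofs

### A.1 Proof of Lemma 1

Let $\sigma$ be the distribution of income under the measure $di/s_i$. Let $\beta(z)$ be the conditional mean of $\partial_cm_i$ given $z_i=z$ under that measure. Choose uniformly bounded smooth functions $\beta_n\to\beta$ in $L^1(\sigma)$, and put $\mu_n(z)=\exp\int_0^z\beta_n$. By (2),
$$\rho_T(\mu_n)=\int\mu_n(z_i)\,di+\int T'(\beta-\beta_n)\mu_n\,d\sigma .$$
The first term has a positive lower bound, and the second tends to zero. ∎

### A.2 Proofs of Lemmas 4 and 5

*Lemma 4.* Since $T$ is nonstationary, a short improving path in $\mathcal V^*$ leaves it. Since $T$ is free, we may take its endpoint to be equivalent to $T'$. Concatenation gives a path $T^\theta$ in $\mathcal V^*$ from $T$ to $T'$ whose gain $w(\theta)$ is nonnegative, and positive on a nondegenerate closed interval $J\subset(0,1)$.

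By a partition of unity, choose smooth families of reforms with $\omega(\xi^\theta)=1$, $\rho(\xi^\theta)=0$ and $\rho(\nu^\theta)=1$ at $T^\theta$. For small $\epsilon$, the implicit function theorem gives a smooth family
$$T^\theta+\epsilon\xi^\theta+\ell(\theta,\epsilon)\nu^\theta\in\mathcal V^*,$$
with $\ell=\partial_\epsilon\ell=0$ at $\epsilon=0$. On this family $\omega=A\,d\theta+B\,d\epsilon$, where $A(\theta,0)=w(\theta)$ and $B(\theta,0)=1$.

Let $\beta(\theta)=\partial_\epsilon A(\theta,0)$. Choose a smooth $h$ with $h(0)=h(1)=0$ and $h'=1$ outside $J$. Put $f=h\exp(-\int_0^\theta\beta)$. The path $\epsilon=\delta f(\theta)$ runs from $T$ to $T'$, and its gain is
$$w+\delta(f'+\beta f)+O(\delta^2)=w+\delta h'e^{-\int_0^\theta\beta}+O(\delta^2).$$
For small $\delta>0$, this is positive both on $J$ and outside it. ∎

*Lemma 5.* Take $\mu,\eta$ from Lemma 2(b). On the family $\pi(T+x_1\mu+x_2\eta)$, write $\omega=A_1dx_1+A_2dx_2$. The vector field $X=(A_2,-A_1)$ is tangent to $\ker\omega$. It vanishes at the origin by stationarity, and its divergence there is $\Omega_T(\mu,\eta)\ne0$. After replacing $X$ by $-X$ if necessary, its linearization has an eigenvalue with negative real part.

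By the stable manifold theorem, a smooth field with such an eigenvalue at a zero has a nonconstant trajectory $x(t)$ converging exponentially to that zero. Hyperbolicity is not required (Hartman 1982, Chapter IX). Start the trajectory close to the origin.

Every derivative of $x(t)$ is $O(|x(t)|)$. So $\theta\mapsto x(1/\theta)$ extends smoothly to $\theta=0$, and it defines an indifferent path from $T$. Since $X(x(t))\ne0$, the policies on this path with $\theta>0$ are nonstationary. ∎

### A.3 Proof of Lemma 6

(a) Shrink the interval so that $T'$ has constant sign and is bounded away from zero on it. Let $\chi\ge0$ be a cutoff supported there and equal to one on $[z^+-2\delta,z^+]$. Put $\mu_N=\chi e^{N(z-z^+)}$ and $A_N=\int\mu_N(z_i)\,di$. By full support, $A_N\ge e^{-N\delta}/K$ for a constant $K$. Enlarging $K$, equation (2) gives
$$0<|\omega_T(\mu_N)|\le KA_N,\qquad |\rho_T(\mu_N)|\ge(N/K-K)A_N-Ke^{-2N\delta}.$$
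The ratio $|\rho_T(\mu_N)/\omega_T(\mu_N)|$ tends to infinity, which proves independence. At the bottom, use $e^{-N(z-z^-)}$.

(b) Let $\chi$ be a cutoff equal to one near zero, and put $\mu_n=\sum_\pm(z-z^\pm)\chi(n(z-z^\pm))$. These reforms are bounded in $C^1$, and their supports shrink to two points. Since incomes are atomless, $\omega_T(\mu_n)$ and $\rho_T(\mu_n)$ tend to zero. Subtract corrections, tending to zero, from a fixed finite-dimensional complement of $\ker\omega_T\cap\ker\rho_T$. We obtain $\mu$ in both kernels with $(\mu(z^\pm),\mu'(z^\pm))$ as close to $(0,1)$ as we wish.

Consider a path with initial velocity $\mu$. The right derivative of the maximum of a compact family of $C^1$ functions is the largest derivative among the maximizers (Danskin 1967). So $z^+=\max_iz_i$ has right derivative $\dot z_i(\mu)$ for some top earner $i$. The right derivative of $\tau^+$ is then
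$$\mu'(z^+)+T''(z^+)\dot z_i(\mu)=\frac{k_i\,\mu'(z^+)+T''(z^+)\,\partial_cm_i\,\mu(z^+)}{s_i}.$$
By (A1) and compactness, this is positive if $(\mu(z^+),\mu'(z^+))$ is close enough to $(0,1)$. Hence $\tau^+\neq0$ for small $\theta>0$. The same argument applies to $\tau^-$, and to positive multiples of $\mu$. ∎

### A.4 Proof of Theorem 1

*Part 1.* Differentiate agent $i$'s term in $W$. The movement of $z_i$ contributes nothing, by (1). What remains is
$$g_i(C(0),0)\dot C(0)+\int_0^{z_i}\Big[g_i\dot C'+\big(\partial_cg_i\,C'-\partial_c(m_ig_i)\big)\dot C\Big]dz,$$
with the integrand evaluated at $(C(z),z)$. Integration by parts turns this into
$$g_i(c_i,z_i)\dot C(z_i)-\int_0^{z_i}\gamma_i(C(z),z)\dot C(z)\,dz .$$
Since $\dot C=-\dot T$,
$$\dot W=\omega_T(\dot T)+\int_0^{\bar z}\dot T(z)\int_{\{i:z_i>z\}}\gamma_i(C(z),z)\,di\,dz.\tag{5}$$
For $z\in[z^-,z^+]$, single-peakedness gives $\{i:z_i>z\}=\{i:m_i(C(z),z)<C'(z)\}$. For other $z$, the set is $I$ or empty. In each case the inner integral vanishes by (3).

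*Part 2.* Suppose (3) fails for $\phi$ at $(c_0,z_0)$. By continuity we may take $0<z_0<\bar z$. I first find a strictly convex policy in $\mathcal N$.

Let $P$ be a compact interval whose interior contains all the values $m_i(c_0,z_0)$. Choose a smooth $B$ with $B''>0$, $B(z_0)=B'(z_0)=0$ and $B\le1$, such that $-B'(0)$ and $B'(\bar z)$ are large. For $p\in P$, define $T^p$ by
$$C^p(z)=c_0+p(z-z_0)-B(z).$$
The schedules $C^p$ have a bound independent of $B$. So $(C^p)'(z)-m_i(C^p(z),z)$ is positive at $0$ and negative at $\bar z$. Its derivative is negative at each zero. Hence $T^p$ is regular, and it is strictly convex.

For $z$ near $z_0$, the expression $p-B'(z)-m_i(C^p(z),z)$ changes sign on $P$. Its $p$-derivative is $1-(z-z_0)\partial_cm_i>0$. So there is exactly one $p=p_i(z)$ at which $i$ earns $z$. It satisfies $p_i(z_0)=m_i(c_0,z_0)$ and $p_i'(z)=s_i/(1-(z-z_0)\partial_cm_i)$. For $\psi$ supported near $z_0$, a change of variables gives
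$$\int_P\phi(p)\int\psi\,d\kappa_{T^p}\,dp=\int\!\!\int\psi(z)\,\phi(p_i(z))\,\frac{\gamma_i}{1-(z-z_0)\partial_cm_i}\,dz\,di,$$
where the fraction is evaluated at $(C^{p_i(z)}(z),z)$. Let $\psi$ approach a unit mass at $z_0$. The right side tends to the nonzero integral in (3). So some $T^p$ belongs to $\mathcal N$.

Take a region $\mathcal V\subseteq\mathcal N$ around this policy, small enough that its members are strictly convex. By Lemma 5, $\mathcal V^*$ is nonempty. By Lemma 3(a), its members are all free. By Lemma 4, any one of its classes has the required properties.

*Part 3.* Since $I$ is connected, every $z\in[z^-,z^+]$ is earned by someone. The agents who earn $z$ form a nonempty closed subset of $\{i:m_i(C(z),z)=C'(z)\}$. This subset is also relatively open, because $z_i$ is continuous in $i$ and is the only solution of $i$'s first order condition within $\delta$ of itself. By connectedness, it is the whole set. ∎

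### A.5 Proof of Proposition 1

The defect is $\gamma_i=[(b-1)-(a-\frac14)z]/(1+z^2)^{3/2}$, which is not identically zero. The level sets of $m_i$ are chords of the disc, and $\gamma_i$ is odd about the midpoint of each chord. Parts 1 and 3 of Theorem 1 give the first assertion.

Suppose that positive weights $h_i(c-v_i(z))$ select the same desirable revenue-neutral reforms, and let $\tilde\omega$ be their gain. At every policy that is nonstationary for $g$,
$$\tilde\omega_T=\lambda\omega_T+\lambda'\rho_T,\qquad\lambda>0.\tag{6}$$
Consider the linear policies $C(z)=pz+t$, with $p\in(\frac12,1)$ and $t\in\mathbb R$. They are regular, with $z_i(p)=(p-a)/b$ and $\tau^\pm\ne0$.

Near such a policy, Lemma 6(a) and locality show that $(\lambda,\lambda')$ is determined by the schedule near $z^+$. It is also determined by the schedule near $z^-$. Splicing the top of one nearby policy to the bottom of another shows that the two have the same coefficients. Thus $(\lambda,\lambda')$ is constant over all these linear policies.

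Write $i$'s utility as $u_i(p)+t$. Apply (6) to $\mu=-1$ and $\mu=-z$. It follows that $\int h_i(u_i(p)+t)\,di$ does not depend on $t$, and that
$$\int h_i(u_i(p)+t)\,z_i(p)\,di=\lambda\int q_i(z_i(p))\,z_i(p)\,di+\text{an affine function of }p.\tag{7}$$
Average (7) over $t\in[-N,N]$, and put $w_i^N=\frac1{2N}\int_{-N}^Nh_i(u)\,du$. With $M=\max_i|u_i(p)|$, the averaged left side differs from $\int w_i^Nz_i(p)\,di$ by at most
$$\frac{\bar z}{2N}\int_{||t|-N|\le M}\int h_i(u_i(p)+t)\,di\,dt=O(1/N).$$
Each $\int w_i^Nz_i(p)\,di$ is affine in $p$. Therefore $\int q_i(z_i(p))z_i(p)\,di$ is a pointwise limit of affine functions, and so is affine.

On the other hand, $q_i(z_i(p))$ is a fixed function of income rank, so its distribution $F$ does not depend on $p$. Let $\zeta(\cdot,q)$ be the inverse of the increasing function $z\mapsto\frac14+z+q\sqrt{1+z^2}$. By the first order condition,
$$\int q_i(z_i(p))\,z_i(p)\,di=\int q\,\zeta(p,q)\,dF(q).$$
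The function $\zeta(\cdot,q)$ is strictly concave for $q>0$ and strictly convex for $q<0$. So the right side is strictly concave in $p$, a contradiction. ∎

### A.6 Proof of Theorem 3

Under single crossing, incomes increase with $i$. Choose $\bar z$ above all incomes earned under $T$ and $T'$. I first work on $Z=[0,\bar z]$.

*Step 1: $\mathcal N$ is dense in $\mathcal T$.* By (2), a reform moves agent $j$'s bundle according to
$$(\dot c_j-m_j\dot z_j,\ \dot z_j)=\big(-\mu,\ (\partial_cm_j\,\mu-\mu')/s_j\big).$$
This is an invertible function of $(\mu(z_j),\mu'(z_j))$. So small affine reforms move the bundle over a neighborhood of its initial position, and an arbitrarily small one makes $\gamma_j(c_j,z_j)\ne0$. Since $i\mapsto z_i$ is continuous and injective, $\kappa$ is then nonzero near $z_j$.

The last observation applies to any agent with a nonzero defect. In particular, the stationary endpoints in part 3 belong to $\mathcal N$.

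*Step 2: every $\mathcal T_r$ is nonempty and connected.* Call a smooth $\zeta:[0,1]\to(0,\bar z)$ with $\zeta'>0$ an income profile. By (1), the incomes $\zeta(i)$ and consumption levels $c(i)$ of a regular policy satisfy
$$s_i\zeta'(i)=-\partial_im_i>0,\qquad c'(i)=m_i(c(i),\zeta(i))\,\zeta'(i).\tag{8}$$

Conversely, fix a profile and a value $c(0)$, and solve the second equation. Since $m_1\le m_i\le m_0$, the solution stays between the indifference curves of agents $1$ and $0$ through its initial bundle. It therefore exists on $[0,1]$, and it tends uniformly to $\pm\infty$ with $c(0)$. Its derivative with respect to $c(0)$ is positive. So exactly one $c(0)$ gives revenue $r$, and this value varies smoothly in smooth families of profiles.

Given two members of $\mathcal T_r$, interpolate their profiles linearly. Define $C^\theta$ on $[\zeta^\theta(0),\zeta^\theta(1)]$ by the resulting allocations with revenue $r$. At the income assigned to agent $i'$, the derivative of $i$'s utility along $C^\theta$ has the sign of $m_{i'}-m_i$, which is the sign of $i-i'$. So $\zeta^\theta(i)$ is $i$'s unique optimum on this interval. Differentiating the first order condition in $i$ gives the first equation in (8), so $s_i>0$.

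Extend $C^\theta(z)$ smoothly to $Z\times[0,1]$. By compactness and the strict second order conditions, the optima remain unique on uniformly slightly larger intervals. Now subtract a large multiple of a smooth nonnegative function of $(z,\theta)$ that vanishes exactly on the earned intervals. This makes all remaining incomes inferior, and gives a path in $\mathcal T_r$.

The endpoints of this path implement the same allocations as the two given policies. The regular policies that implement a given allocation form a convex set, so $\mathcal T_r$ is connected. The same construction with a single profile shows that it is nonempty.

Theorem 2, with $\mathcal U=\mathcal T_r$, now gives parts 2 and 3 on $Z$.

*Step 3: different revenues.* Whenever $\omega_S(\mu)=0$, there is a short indifferent path $S+\theta\mu+a(\theta)$ with initial velocity $\mu$. The lump sum $a(\theta)$ solves a scalar differential equation. By Lemma 6, every regular policy is therefore indifferent to a nonstationary one.

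The nonstationary policies with revenue $r$ lie in one class of $\sim^g$. At any of them we can choose $\mu$ with $\omega(\mu)=0\ne\rho(\mu)$. Moving in the directions $\pm\mu$ reaches nonstationary policies with all nearby revenues. The class is thus locally constant in $r\in\mathbb R$, and hence constant. So all regular policies are indifferent.

For strict preference, follow a small lump-sum transfer from $T$ by an indifferent path to $T'$. Perturb this path as in the proof of Lemma 4, taking $\xi^\theta$ to be a lump sum and omitting the revenue correction. This gives part 1 on $Z$.

*Step 4: removing the cap.* Let $T^\theta$ be one of the paths constructed, and choose $z^*<\bar z$ above all incomes earned along it. For $z\ge z^*$, let $H(z,\theta)$ be the least tax at $z$ such that no agent strictly prefers $z$ to her bundle under $T^\theta$. This function is finite and continuous, because indifference curves are graphs over $[0,\infty)$.

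By regularity, $T^\theta>H(\cdot,\theta)$ on $[z^*,\bar z]$. Likewise $T>H(\cdot,0)$ and $T'>H(\cdot,1)$ on $[z^*,\infty)$. It follows that
$$\frac{H(z,\theta)-(1-\theta)T(z)-\theta T'(z)}{\theta(1-\theta)}$$
is bounded above for $0<\theta<1$ and $z$ in any compact subset of $[z^*,\infty)$. (In this step $T'$ is the second policy, not a derivative.) Choose a smooth $K(z)$ that exceeds these bounds. Then
$$S^\theta=(1-\theta)T+\theta T'+\theta(1-\theta)K>H(\cdot,\theta)\quad\text{on }[z^*,\infty).$$

Let $\chi$ be a cutoff with values in $[0,1]$ that equals one near $[0,z^*]$ and zero near $[\bar z,\infty)$. Then $\chi T^\theta+(1-\chi)S^\theta$ is a path of regular policies on $[0,\infty)$ from $T$ to $T'$. It has the same allocations, revenues and gains as $T^\theta$. ∎

When the endpoints are not prescribed beyond $\bar z$, any smooth $S^\theta>H$ will do. So the paths in Theorem 1(2) also give comparisons in Sher's uncapped model.

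### A.7 Proof of Theorem 4

*Part 1.* Condition the population on $x_i=x$. For almost every $x$, the conditional population satisfies (3) for a countable dense set of bundles and all polynomials $\phi$ with rational coefficients. By continuity it satisfies (3) everywhere. The derivation of (5) uses neither (A2) nor full support. Apply it to each conditional population, where now $\{i:z_i>z\}=\{i:m_i(C(z,x),z)<C'(z,x)\}$ for every $z$, and integrate over $x$.

*Part 2.* Regard $\sigma$ and $\kappa_T$ as measures on $Z\times X$. They are atomless by (1) and the new form of (A2). In Lemma 1, take $\beta$ and $\beta_n$ to be functions of $(z,x)$. In Lemma 2(b), replace the three intervals by disjoint open subsets of $Z\times X$. In both proofs, antiderivatives are taken in $z$. Lemmas 2(a), 3, 4 and 5 are unchanged.

If the condition fails, then $\int\gamma_i(c_0,z_0)\phi(m_i(c_0,z_0))\varphi(x_i)\,di\ne0$ for some interior bundle and some continuous $\phi$ and $\varphi$. This is because such products span a dense space of test functions. Repeat the proof of Theorem 1(2), with the same policies $T^p$ and with $\psi(z)\varphi(x)$ in place of $\psi(z)$. ∎
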